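# The conormal and Robin problems under a relative measure condition: thin domains, cusps and rough boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Li proved $W^{1,p}$ estimates for the conormal problem in domains that locally contain, and are close in measure to, a half-space or a convex Lipschitz epigraph. We prove weighted estimates and solvability when the symmetric difference between the domain and a model is small relative to the local volume of the domain. The models may be arbitrarily thin. They include all convex sets for scalar equations, and slabs and outward power cusps for systems. No Lipschitz character, measure density or Poincaré inequality is assumed. The Robin problem is treated with a general boundary measure.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open, $d\ge2$. All coefficient fields are measurable linear maps of $\mathbb R^{m\times d}$ with $A\xi\cdot\xi\ge\kappa|\xi|^2$ and $|A\xi|\le\kappa^{-1}|\xi|$. A *test function* is a compactly supported Lipschitz function on $\mathbb R^d$. The conormal problem is
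$$\int_\Omega ADu\cdot D\phi=\int_\Omega f\cdot D\phi\quad\text{for all test functions }\phi. \tag{1.1}$$

Write $G_r(x)=G\cap B_r(x)$. Let $\langle h\rangle_E$ be the mean of $h$ over $E$, and $\langle h\rangle_{s,E}=\langle|h|^s\rangle_E^{1/s}$. Let $\mathcal W^s(G)$ consist of the $u\in W^{1,1}_{\rm loc}(G)$ with $Du\in L^s$ on every bounded subset of $G$.

### Previous results

Estimates for (1.1) for every $1<p<\infty$ were proved in Reifenberg flat domains by Byun–Wang [BW] and, for systems with partially small BMO coefficients, by Dong–Kim [DK]. Convex and semi-convex domains were treated in [GS, YCYY], and the Robin problem in [YYY].

The strongest results for the full range of $p$ that I know are those of Dong–Li [DL]. They assume that, at each boundary point and small scale $r$, the domain contains a model and exceeds it by measure at most $\theta r^d$. For systems the model is a half-space. For scalar equations with symmetric coefficients it is a convex epigraph with Lipschitz constant controlled by a number $M$. For $\theta$ small depending on $M$ and $p$, they prove (Theorems 2.3 and 2.14)
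$$\|Du\|_p\le C\big(\|f\|_p+R_0^{d(1/p-1)}\|Du\|_1\big). \tag{1.2}$$
For solvability they also assume a Sobolev–Poincaré inequality. For inhomogeneous data, weights and the Robin problem they assume that $\Omega$ is Lipschitz (Theorems 2.6, 2.8, 2.15, 2.16). The later paper [DYY] proves endpoint estimates under stronger hypotheses.

All these domains satisfy the measure density condition
$$|\Omega_r(x)|\ge cr^d\qquad(x\in\overline\Omega,\ r\le R_0). \tag{1.3}$$
Some unperturbed degenerate cases are also known. Shape-independent bounds for the Laplacian in convex sets follow from [JLZ]. Exact cusps with smooth coefficients have a classical theory in weighted spaces [KMR].

### Results

**Definition 1.** Let $\Lambda\ge2$. A nonempty open set $K$ together with a coefficient field $\bar A$ on $\mathbb R^d$ is a *$\Lambda$-model* if the following hold for all $y\in\overline K$ and $\rho>0$, where $K_\rho=K_\rho(y)$.

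- **(M1)** $|K_{2\rho}|\le\Lambda|K_\rho|$.
- **(M2)** $\langle|v-\langle v\rangle_{K_\rho}|\rangle_{K_\rho}\le\Lambda\rho\langle|Dv|\rangle_{K_{\Lambda\rho}}$ for $v\in\mathcal W^1(K)$.
- **(M3)** If $v\in W^{1,2}(K_\rho)$ and $\int_K\bar ADv\cdot D\phi=0$ for all test functions supported in $B_\rho(y)$, then $\|Dv\|_{L^\infty(K_{\rho/\Lambda})}\le\Lambda\langle Dv\rangle_{2,K_\rho}$. The same holds for $\bar A^*$.

**Proposition A.** The following, and their images under rigid motions, are $\Lambda$-models.

- **(I)** $m=1$, $K$ is any convex open set, and $\bar A$ is constant. If $d\ge3$, $\bar A$ is also symmetric.
- **(II)** $m\ge1$, $K=\mathbb R^{d-1}\times I$ for any open interval $I$, bounded or not, and $\bar A=\bar A(x_d)$.
- **(III)** $m\ge1$, $\bar A$ is constant, and $K=\{(x',t):t>0,\ x'\in h(t)\Sigma\}$. Here $\Sigma$ is a connected $C^2$ domain in the unit ball of $\mathbb R^{d-1}$, and $0<h\in C^2(0,\infty)$ satisfies
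$$h(0+)=0,\quad 0\le h'\le\varepsilon_0(d,\kappa,\Sigma),\quad |hh''|\le1,\quad h(2t)\le\Lambda_0h(t).$$

The constant $\Lambda$ depends only on $d,m,\kappa$, and in (III) on $\Sigma,\Lambda_0$.

**Definition 2.** The pair $(\Omega,A)$ satisfies *condition $(\theta,R_0)$* if for every $x\in\overline\Omega$ and $r\le R_0$ there is a $\Lambda$-model, called the model of $B_r(x)$, with
$$|(\Omega\triangle K)\cap B_r(x)|+\int_{\Omega_r(x)}|A-\bar A|\le\theta\,|\Omega_r(x)|, \tag{1.4}$$
and one of the following holds.

- **(a)** All the sets $K$ are convex, and $\Omega=\operatorname{int}\overline\Omega$.
- **(b)** Each $K$ meets $B_{r/4}(x)$, and Lipschitz functions on $\mathbb R^d$ are dense in $W^{1,s}(\Omega)$ for $1<s<\infty$.

The density in (b) is a qualitative requirement, and it holds for every domain with continuous boundary. Some requirement excluding cracks is necessary, since a slit disc satisfies (1.4) with $\theta=0$.

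Let $\omega$ be a weight on $\Omega$, put $\omega'=\omega^{1-p'}$, and assume
$$\langle\omega\rangle_{\Omega_r(x)}\langle\omega'\rangle_{\Omega_r(x)}^{p-1}\le H\qquad(x\in\overline\Omega,\ r\le R_0).$$
Set $X=W^{1,p}_\omega(\Omega;\mathbb R^m)$, $Y=W^{1,p'}_{\omega'}(\Omega;\mathbb R^m)$ and $\mathcal Ah(x)=\langle|h|\rangle_{\Omega_{R_0}(x)}$.

**Theorem 1.** Let $1<p<\infty$. There are $\theta_0>0$, $p_0>1$ and $C$, depending only on $d,m,\kappa,\Lambda,p,H$, such that condition $(\theta_0,R_0)$ implies the following.

**(i)** If $u$ solves (1.1) and $Du,f\in L^p_\omega(\Omega)$, then
$$\|Du\|_{L^p_\omega}\le C\big(\|f\|_{L^p_\omega}+\|\mathcal A(Du)\|_{L^p_\omega}\big).$$
Here $\Omega$ may be unbounded.

**(ii)** Let $\Omega$ be bounded and connected. For every $\ell\in Y^*$ vanishing on constants there is a unique $u\in X$ of mean zero with $\int_\Omega ADu\cdot D\phi=\ell(\phi)$ for all $\phi\in Y$. Moreover $\|u\|_X\le C'\|\ell\|_{Y^*}$, where $C'$ depends additionally only on $R_0$ and $\operatorname{diam}\Omega$.

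**(iii)** Let $\Omega$ be bounded and connected. Let $\nu$ be a finite Borel measure on $\partial\Omega$, and let $\gamma$ be an $m\times m$ matrix function with $\gamma\xi\cdot\xi\ge0$ and $\int\gamma\xi\cdot\xi\,d\nu\ge\gamma_0|\xi|^2$, $\gamma_0>0$. Assume
$$\int|\phi||\gamma|\,d\nu\le C_\gamma\|\phi\|_{W^{1,p_0}(\Omega)}\quad\text{for Lipschitz }\phi. \tag{1.5}$$
Then the Robin form $\int_\Omega ADu\cdot D\phi+\int\gamma u\cdot\phi\,d\nu$ extends continuously to $X\times Y$ and defines an isomorphism $X\to Y^*$. In case (a), (1.5) holds whenever $\gamma$ is bounded and $\nu(B_r)\le Cr^{d-1}$ for all balls.

The proof rests on a geometric theorem, which uses only (M1), (M2) and the first term of (1.4).

**Theorem 2.** Let $s>1$ and $L_0=264\Lambda^2$. Suppose condition $(\theta,R_0)$ holds with $\theta\le\theta(d,\Lambda,s)$. Then Lebesgue measure on $\Omega$ is doubling up to scale $R_0$. Moreover, for all $u\in\mathcal W^s(\Omega)$, $x\in\overline\Omega$ and $r\le R_0/(100L_0)$,
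$$\langle|u-\langle u\rangle_{\Omega_r(x)}|\rangle_{\Omega_r(x)}\le C(d,\Lambda,s)\,r\,\langle Du\rangle_{s,\Omega_{L_0r}(x)}. \tag{1.6}$$

### What is new

Theorem 1 contains the six theorems of [DL] cited above. I read their hypotheses as their proofs do: the chosen boundary point lies on the boundary of the model, and $\gamma\ge0$.

Indeed, their inclusion hypothesis gives (1.3). A ball meeting $\partial\Omega$ lies in a ball of twice the radius centred on $\partial\Omega$, so (1.4) holds with $C(d,m,M)\theta$ and models (I) or (II). At a boundary point, $\Omega$ nearly misses a half-ball. Together with (1.3) this gives $\Omega=\operatorname{int}\overline\Omega$. Finally, under (1.3), part (i) implies (1.2) by Young's inequality, and all $A_p(\mathbb R^d)$ weights are admissible.

The improvements are as follows.

1. **Measure density is removed, also for systems.** Let $\Omega$ be a bounded domain which is $C^1$ except at finitely many cusps $\{|x'|<t^k\}$, with any $k>1$. Let $A$ have vanishing mean oscillation over the sets $\Omega_r(x)$. Models (II) and (III) give condition $(\theta,R_0(\theta))$ for every $\theta$. So the conormal problem is well posed for all $p$, although (1.3) fails. The theorem also covers rough perturbations satisfying Definition 2.
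2. **The Lipschitz constant $M$ disappears.** With models (I) and (II), $\theta_0$ depends only on $d,m,\kappa,p,H$, however thin the domain is.
3. **The Poincaré inequality is a conclusion.** Solvability, weights, arbitrary data in $Y^*$ and the Robin problem no longer need a Lipschitz domain. For example, (iii) applies in Reifenberg flat domains with fractal boundary.
4. **In the plane, symmetry of the coefficients is removed** from the convex case. I do not remove it for $d\ge3$.

Case (a) alone already allows (1.3) to fail. Take $\{0<t<1/2,\ x'\in h(t)\Sigma\}$ with $h=t/|\log t|$ and $\Sigma$ bounded, open and convex. For a ball centred at height $t_0$ near the tip, replace $h$ by its tangent line at $t_0$ if $r\le h(t_0)$, and by its chord over $[0,t_0+r]$ otherwise. The resulting convex cones have relative error $o(1)$.

The reflection argument of [DK, DL] is replaced by duality and two Lipschitz truncations. Truncation goes back to Acerbi–Fusco and is used for harmonic approximation in [DSV]. The level-set method is that of Caffarelli–Peral [CP]. The path construction in Section 3 is related in spirit to gap-filling proofs of Poincaré inequalities [E].

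## 2. Conventions and truncation

Constants $C,c$ may depend on $d,m,\kappa,\Lambda$ and the exponents in use, but not on $\theta$. We take $\theta>0$ small in terms of parameters already fixed. Put $R_1=R_0/100$, and on $\Omega$ let
$$M_sh(x)=\sup_{r\le R_1}\langle h\rangle_{s,\Omega_r(x)},\qquad M=M_1.$$
On a model, $M_K$ is the maximal operator over all radii.

For $G=\Omega$ or $G=K$ set
$$o(v;x,r)=r^{-1}\langle|v-\langle v\rangle_{G_r(x)}|\rangle_{G_r(x)},\qquad v^\#_R(x)=\sup_{r\le R}o(v;x,r).$$
If $G$ is doubling, telescoping over dyadic radii gives, at Lebesgue points,
$$\begin{aligned}|v(y)-\langle v\rangle_{G_r(y)}|&\le Cr\,v_r^\#(y),\\ |v(y)-v(z)|&\le C|y-z|\big(v_R^\#(y)+v_R^\#(z)\big)\quad\text{if }|y-z|\le R/2.\end{aligned} \tag{2.1}$$

Call $g\ge0$ a *Hajłasz gradient* of $v$ on $E$ if $|v(y)-v(z)|\le|y-z|(g(y)+g(z))$ for $y,z\in E$ outside a null set.

**Lemma 3.** Let $E$ be an open subset of a ball of radius $\rho$, and let $v\in W^{1,1}_{\rm loc}(E)$ have a Hajłasz gradient $g\in L^1(E)$. For $T>\langle g\rangle_E$ there is a $CT$-Lipschitz function $v_T$ on $\mathbb R^d$ with
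$$|Dv-Dv_T|+\rho^{-1}|v-v_T|\le Cg\,1_{\{g>T\}}\quad\text{a.e. in }E.$$

*Proof.* The set $\{g\le T\}$ has positive measure, and $v$ is $2T$-Lipschitz on it. Let $v_T$ be a Lipschitz extension. On this set $Dv=Dv_T$ a.e. Using all rational levels shows that $|Dv|\le Cg$ a.e. This gives the gradient bound on $\{g>T\}$. The bound for $v-v_T$ follows by comparing both functions with their common value at one point of $\{g\le T\}$. ∎

## 3. Proof of Theorem 2

### 3.1 Doubling and chains

**Lemma 4.** Fix $\tau,a\in(0,1/2)$. If $\theta$ is small, the following hold for $x\in\overline\Omega$.

1. $|\Omega_r(x)|\le2\Lambda^3|\Omega_{r/2}(x)|$ for $r\le R_0$.
2. Let $K$ be the model of $B_r(x)$, $r\le R_0/2$. If $z\in(\overline\Omega\cup\overline K)\cap B_{r/2}(x)$ and $\tau r\le\rho\le r/2$, then $|\Omega_\rho(z)|$ and $|K_\rho(z)|$ are positive and within a factor $2$ of each other. In particular, $z$ is within $\tau r$ of both sets.
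3. If $8\Lambda r\le R_0/2$, any two points of $\Omega_r(x)$ are joined by a chain of at most $C(a)$ points of $\Omega_{8\Lambda r}(x)$, with steps at most $ar$.

*Proof.* We first show that $K$ meets $B_{r/4}(x)$ also in case (a). Put $V(\rho)=|\Omega_\rho(x)|^{1/d}$, and choose $r=\rho_0>\rho_1>\cdots$ with $V(\rho_j)=2^{-j}V(r)$. Since $x\in\overline\Omega$, we have $\rho_j\to0$.

Let $K^j$ be the model of $B_{\rho_j}(x)$. By the Brunn–Minkowski inequality, $k(\rho)=|K^j_\rho(x)|^{1/d}$ is concave where it is positive. If $\theta\le40^{-d}$, then $|k-V|\le V(\rho_j)/40$ on $(0,\rho_j]$. Comparing slopes gives
$$\rho_{j+1}-\rho_{j+2}\le\frac{1/4+1/20}{1/2-1/20}(\rho_j-\rho_{j+1})=\tfrac23(\rho_j-\rho_{j+1}).$$
Summing gives $r\le3(r-\rho_1)$, so $V(2r/3)\ge V(r)/2$. Four iterations give $V(r/4)\ge V(r)/16$. By (1.4), $K$ meets $B_{r/4}(x)$.

In either case take $y\in K_{r/4}(x)$. Then
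$$|K_{r/2}(x)|\ge|K_{r/4}(y)|\ge\Lambda^{-3}|K_{2r}(y)|\ge\Lambda^{-3}|K_r(x)|,$$
and part 1 follows from (1.4).

In part 2, doubling for whichever set has $z$ in its closure shows that one of the two measures is at least $c(\tau)|\Omega_r(x)|$. They differ by at most $\theta|\Omega_r(x)|$.

For part 3, let $K$ be the model of $B_{8\Lambda r}(x)$, and use part 2 to choose $x_*\in K_r(x)$. Any two points of $K_{3r}(x_*)$ are joined in $K_{3\Lambda r}(x_*)$ by a chain with steps less than $ar/3$. Otherwise the indicator of a chain component would extend to a Lipschitz function violating (M2). In a shortest chain every second point is $ar/3$-separated, so its length is bounded. Part 2 lets us move points between $K$ and $\Omega$ by less than $ar/3$. ∎

### 3.2 The Poincaré inequality under a finiteness assumption

**Lemma 5.** For small $\theta$, (1.6) holds for every $u\in\mathcal W^s(\Omega)$ such that $u$ and $u^\#_{R_1}$ belong to $L^s$ on bounded subsets of $\Omega$.

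*Proof.* Fix $1<b<s$ and $L_1=33\Lambda^2$. Let $L_1r\le R_1$ and $\rho=4\Lambda r$. We claim that
$$g=C\big(u^\#_{r/2}+\langle u^\#_{r/2}\rangle_{\Omega_{L_1r}(x)}\big)$$
is a Hajłasz gradient on $\Omega_\rho(x)$. For $|y-z|\le r/4$ this is (2.1). Otherwise use Lemma 4 to join $y$ and $z$ by boundedly many points $y_i$ with steps at most $r/8$. The means of $u$ over $\Omega_{r/8}(y_i)$ and $\Omega_{r/8}(y_{i+1})$ differ by at most $Cr\,u^\#_{r/2}(w)$, for every $w\in\Omega_{r/8}(y_i)$. Average in $w$, sum in $i$, and use (2.1) at both ends.

Put $\alpha=\langle g\rangle_{b,\Omega_\rho(x)}$, which we may assume positive, and $T=\theta^{-1/b}\alpha$. Both $T\theta$ and $\langle g1_{\{g>T\}}\rangle_{\Omega_\rho(x)}$ are at most $\theta^{1-1/b}\alpha$.

Let $K$ be the model of $B_{2\rho}(x)$ and take $x_*\in K_r(x)$. Let $k$ be the mean of $u_T$ on $K_{3r}(x_*)$. By (M2), and since $|u_T-k|\le CTr$ on $B_r(x)$,
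$$\int_{\Omega_r(x)}|u_T-k|\le Cr\int_{K_\rho(x)}|Du_T|+CTr\theta|\Omega_r(x)|.$$
Replace $K$ by $\Omega$ using (1.4), and $u_T$ by $u$ using Lemma 3. This gives
$$o(u;x,r)\le C\langle|Du|\rangle_{\Omega_{L_1r}(x)}+C\theta^{1-1/b}\langle u^\#_{r/2}\rangle_{b,\Omega_{L_1r}(x)}. \tag{3.1}$$

Now fix $x_0\in\overline\Omega$ and $R\le R_1$. Put $e(y)=R-|y-x_0|$. Define $h(y)=u^\#_{e(y)/(2L_1)}(y)$ on $\Omega_R(x_0)$, and $h=0$ elsewhere. If $r\le e(y)/(2L_1)$ and $z\in\Omega_{L_1r}(y)$, then $e(z)\ge L_1r$, so $u^\#_{r/2}(z)\le h(z)$. Thus (3.1) yields
$$h\le CM(|Du|1_{B_R(x_0)})+C\theta^{1-1/b}M_bh.$$
Since $h\in L^s$, we can absorb the last term and get $\|h\|_s\le C\|Du\|_{L^s(\Omega_R(x_0))}$. For $r=R/(8L_1)$ and $y\in\Omega_r(x_0)$ we have $o(u;x_0,r)\le Co(u;y,2r)\le Ch(y)$. Averaging in $y$ proves (1.6). ∎

It suffices to prove Theorem 2 for bounded $u$. For general $u$, truncate its values. The means of the truncations stay bounded by (1.6), because $u$ is finite a.e., and Fatou's lemma applies.

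In case (b), multiply a bounded $u$ by a cutoff and approximate it by Lipschitz functions, to which Lemma 5 applies. In case (a), apply Lemma 5 with exponent $(1+s)/2$, using the next lemma.

### 3.3 Almost convex sets have no cracks

**Lemma 6.** Assume (a), and let $1<s_1<s$. If $\theta$ is small, then every bounded $u\in\mathcal W^s(\Omega)$ has $u^\#_{R_1}\in L^{s_1}$ on bounded sets.

*Proof.* Put $\sigma(x,r)=|\Omega_r(x)|/|B_r|$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Since $u$ is bounded, only small radii matter. We work in a fixed bounded region. Constants implicit in $\lesssim$ may depend on this region and on $\Omega$, but the required smallness of $\theta$ does not.

**Step 1: filling.** *Fix $\tau>0$. If $K$ is the model of $B_r(x)$, $\rho\ge\tau r$ and $B_\rho(z)\subset K_r(x)$, then $B_{\rho/2}(z)\subset\Omega$.*

By separation, there is $\eta(d)>0$ such that a convex open set missing at most a fraction $2\eta$ of a ball contains the concentric ball of half the radius.

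Suppose $\sigma(w,\rho')\ge1-\eta$, and pick $w'\in\Omega_{\rho'}(w)$. The model of $B_{2\rho'}(w')$ misses at most a fraction $\eta+2^d\theta$ of $B_{\rho'}(w)$, so it contains $B_{\rho'/2}(w)$. Hence
$$\sigma(w,\rho'/2)\ge1-4^d\theta\ge1-\eta.$$
By iteration, $w\in\overline\Omega$. This applies to every $w\in B_{\rho/2}(z)$, starting from $\rho'=\rho/2$. Now use $\Omega=\operatorname{int}\overline\Omega$.

**Step 2: the boundary is small.** Let $x\in\partial\Omega$, and let $K$ be the model of $B_r(x)$. By Step 1, $B_{r/8}(x)\not\subset K$. By convexity, some ball of radius $r/8$ in $B_{r/2}(x)$ misses $K$. By Lemma 4, the concentric ball of half the radius misses $\overline\Omega$. So $\partial\Omega$ is porous, and the usual count of dyadic cubes gives, in our region,
$$|\{\delta<r\}|\lesssim r^\beta,\qquad\beta=\beta(d)>0. \tag{3.2}$$

**Step 3: the density decays slowly.** Let $x\in\overline\Omega$ and let $K$ be the model of $B_r(x)$. Take $y\in K_{\tau r/2}(x)$. Convexity gives
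$$|K_{\tau r}(x)|\ge|K_{\tau r/2}(y)|\ge(\tau/4)^d|K_{2r}(y)|\ge(\tau/4)^d|K_r(x)|.$$
Hence $\sigma(x,\tau r)\ge4^{-d-1}\sigma(x,r)$. Given $\varepsilon>0$, choose $\tau$ with $\tau^\varepsilon=4^{-d-1}$ and iterate. For small $\theta$,
$$\sigma(x,r)\gtrsim r^\varepsilon. \tag{3.3}$$

**Step 4: segments.** Fix an integer $L\ge2$ and put $c_1=1/(8\Lambda^3)$. *If $x,y\in\overline\Omega$ and $|x-y|\le3Lr$, there are points $x=x_0,\dots,x_J=y$ of $\overline\Omega$, with $J\le6L$, such that*
$$|x_i-x_{i+1}|\le r,\qquad\sigma(x_i,r)\ge c_1\min\{\sigma(x,r),\sigma(y,r)\}.$$
*If $\sigma(x,r)=\sigma(y,r)=1$, the $r/4$-neighbourhood of $[x,y]$ lies in $\Omega$.*

Let $K$ be the model of $B_{8Lr}(x)$. Take points $w_i\in[x,y]$ with spacing at most $r/2$. By Lemma 4 and convexity, each is within $r/8$ of $K$, hence within $r/4$ of some $x_i\in\overline\Omega$. We keep the endpoints fixed. Brunn–Minkowski gives
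$$|K_r(x_i)|\ge|K_{r/2}(w_i)|\ge\min\{|K_{r/2}(x)|,|K_{r/2}(y)|\},$$
and Lemma 4 gives the density bound. If both densities equal $1$, then $K$ contains $B_{r/2}(x)$, $B_{r/2}(y)$ and their convex hull, so Step 1 applies.

**Step 5: raising the density.** *We can fix $L=L(d,\Lambda)$ so that each $x\in\overline\Omega$ has a point $z=z(x,r)\in\overline\Omega\cap B_r(x)$ with*
$$\sigma(z,r/L)\ge\min\{1,\,2c_1^{-1}\sigma(x,r)\}.$$

If $\sigma(x,r)=1$, take $z=x$. Otherwise let $K$ be the model of $B_r(x)$ and $\rho=r/L$. By John's theorem, $K_{r/4}(x)$ contains an ellipsoid with centre $z_0$ and semiaxes $a_1\le\dots\le a_d\le r$, where $\prod a_i\ge c\,\sigma(x,r)r^d$.

If $a_1\ge2\rho$, take $z=z_0$ and use Step 1. If $a_1<2\rho$, the coaxial ellipsoid with semiaxes $a_1/4,\ a_2/(2L),\dots,a_d/(2L)$ lies in $K_{\rho/2}(z_0)$. Its volume is at least $cL\sigma(x,r)\rho^d$. By Lemma 4 we can choose $z\in\Omega_{\rho/2}(z_0)$, and then $\sigma(z,\rho)\ge cL\sigma(x,r)$. Since $c$ does not depend on $L$, the claim follows.

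Iterate this map at radii $r,r/L,r/L^2,\dots$. The density reaches $1$ after finitely many steps, and the point then stays fixed. Call it $\pi(x,r)$. Then
$$|\pi(x,r)-x|\le2r,\qquad\pi(x,r)=\pi(z(x,r),r/L).$$

**Step 6: paths.** *If $x,y\in\overline\Omega$, $|x-y|\le3Lr$ and $\sigma(x,r),\sigma(y,r)\ge2^{-n}$, then $\pi(x,r)$ and $\pi(y,r)$ are joined by a path of length at most $3L6^nr$ whose $L^{-n}r/4$-neighbourhood lies in $\Omega$.*

For $n=0$ this is Step 4. For $n\ge1$, take the chain of Step 4 and put $z_i=z(x_i,r)$. Then $\sigma(z_i,r/L)\ge2^{1-n}$ and $|z_i-z_{i+1}|\le3L(r/L)$. Apply the induction hypothesis at radius $r/L$ and concatenate at most $6L$ paths.

The number $L$ does not depend on the exponent in (3.3). So, for any prescribed $\varepsilon>0$ and small $\theta$, these paths have length $\lesssim r^{1-\varepsilon}$, and their $c'r^{1+\varepsilon}$-neighbourhoods lie in $\Omega$ for some $c'>0$.

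**Step 7: conclusion.** Let $\mu(x,r)$ be the mean of $u$ over the ball of radius $c'r^{1+\varepsilon}$ about $\pi(x,r)$. Let $G\in L^s(\mathbb R^d)$ be the Euclidean maximal function of $|Du|1_{\Omega\cap B}$, where $B$ is a large ball. Put $\varepsilon'=(2d+1)\varepsilon$.

The small balls centred on a path lie within distance $\lesssim r^{1-\varepsilon}$ of $x$. So the mean of $|Du|$ on each is $\lesssim r^{-2d\varepsilon}G(x)$. Sliding the ball along the path gives
$$|\mu(x,r)-\mu(y,r)|\lesssim r^{1-\varepsilon'}G(x)\qquad(|x-y|\le3Lr).$$
The same bound holds for $|\mu(x,r)-\mu(x,r/L)|$. To see this, pass through $\mu(z(x,r),r/L)$, using the ordinary Poincaré inequality on the two concentric balls.

For $x\in\Omega$ and small $r$ we have $\pi(x,r)=x$. Summing over scales gives, for nearby Lebesgue points,
$$|u(x)-u(y)|\lesssim|x-y|^{1-\varepsilon'}(G(x)+G(y)).$$
Use this for $r>\delta(x)$, and the ordinary Poincaré inequality for $r\le\delta(x)$. We obtain
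$$u^\#_{R_1}\lesssim\|u\|_\infty+(1+\delta^{-\varepsilon'})MG.$$
For small $\varepsilon$, (3.2) and Hölder's inequality finish the proof. ∎

This proves Theorem 2.

## 4. The level-set estimate

We need two facts about a model.

First, the solutions in (M3) satisfy
$$\|Dv\|_{L^\infty(K_{\rho/2})}\le C\langle|Dv|\rangle_{K_\rho}. \tag{4.1}$$
Indeed, put $e(z)=1-|z-y|/\rho$, $Q=\log_2\Lambda$ and $Z=\operatorname{ess\,sup}_{K_\rho}e^Q|Dv|$. By (M1), $|K_{e(z)\rho/2}(z)|\ge c\,e(z)^Q|K_\rho|$. Applying (M3) on these balls shows first that $Z<\infty$, and then that $Z^2\le CZ\langle|Dv|\rangle_{K_\rho}$.

Second, let $\mathcal G$ be the closure in $L^2(K)$ of the gradients of test functions. By (M2) and (2.1), each element of $\mathcal G$ is the gradient of a function $\varphi$ which lies in $W^{1,2}$ on bounded parts of $K$ and has Hajłasz gradient $CM_K|D\varphi|$. For $F\in L^2(K)$, the Lax–Milgram lemma gives a unique $\Pi F\in\mathcal G$ with
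$$\int_K(\bar A^*\Pi F-F)\cdot D\phi=0\quad\text{for all test functions }\phi.$$

We use Shen's theorem [S], in its form for doubling metric measure spaces [AC, §2]. It says that an $L^2$-bounded operator $T$ is bounded on $L^q$ for $2<q<\infty$, with quantitative bounds, if $\|TF\|_{L^\infty(B)}\le C\langle TF\rangle_{2,\Lambda B}$ whenever $F$ vanishes on $\Lambda B$.

By (M3), this applies to $\Pi$ and to its adjoint, which is the same operator built from $\bar A$. Hence
$$\|\Pi F\|_{L^q(K)}\le C_q\|F\|_{L^q(K)}\qquad(1<q<\infty). \tag{4.2}$$

**Lemma 7.** Let $s,q\in(1,\infty)$ and $L_2=25L_0$. For each $N\ge1$ there is $\delta_0>0$ such that the following holds for small $\theta$. Let $x\in\overline\Omega$ and $L_2r\le R_1$. If $u\in\mathcal W^s(\Omega)$ solves (1.1) and
$$\langle Du\rangle_{s,\Omega_{L_2r}(x)}\le1,\qquad\langle|f|\rangle_{\Omega_{L_2r}(x)}\le\delta_0,$$
then
$$|\{|Du|>N\}\cap\Omega_r(x)|\le CN^{-q}|\Omega_r(x)|,$$
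with $C$ independent of $N$.

*Proof.* Scale to $r=1$, and divide Lebesgue measure by $|\Omega_1(x)|$. Let $(K,\bar A)$ be the model of $B_{10}(x)$, and choose $y\in K_1(x)$. By doubling, all balls of $\Omega$ and $K$ used below have measure comparable to $1$.

*Transfer to the model.* Theorem 2 with exponent $(1+s)/2$, together with (2.1) and the maximal theorem, gives a Hajłasz gradient $g$ of $u$ on $\Omega_5(x)$ with $\|g\|_s\le C$. Subtract a constant so that $\|u\|_{L^s(\Omega_5(x))}\le C$.

Let $v=u_T$, where $T$ is large and $T^s\theta\le1$. Then $|v|+|Dv|\le CT$ on $B_5(x)$. Lemma 3 and (1.4) give
$$\|v\|_{W^{1,s}(K_5(x))}\le C,\qquad\int_{\Omega_5(x)}|Du-Dv|\le CT^{1-s}.$$
Let $\psi$ be a test function supported in $B_5(x)$. Replace successively $K$ by $\Omega$, $\bar A$ by $A$, and $v$ by $u$, and then use (1.1). This gives
$$\Big|\int_K\bar ADv\cdot D\psi\Big|\le C(T\theta+T^{1-s}+\delta_0)\|D\psi\|_\infty. \tag{4.3}$$

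*The dual solution.* Put
$$E=\{|Dv|>N\}\cap K_2(y),\qquad F=1_EDv/|Dv|,\qquad D\varphi=\Pi F,$$
with $\langle\varphi\rangle_{K_5(y)}=0$. By (4.2) and (M2),
$$\|D\varphi\|_{L^{2s'}(K)}\le C,\qquad\|\varphi\|_{W^{1,1}(K_5(y))}\le C|E|^{1/q'}.$$
If $z\in K_4(y)\setminus B_3(y)$, then $F=0$ on $B_1(z)$. So (4.1) bounds $|D\varphi|$ by $C|E|^{1/q'}$ on $K_{1/2}(z)$. Applying (2.1) and (M2) at radius $1/(2\Lambda)$ then gives
$$|\varphi|+|D\varphi|\le C|E|^{1/q'}\quad\text{a.e. on }K_4(y)\setminus B_3(y).$$

Take a cutoff $\zeta$ supported in $B_4(y)$ and equal to $1$ on $B_3(y)$. The last bound controls the terms containing $D\zeta$, so
$$\begin{aligned}N|E|\le\int_KF\cdot D(\zeta v)&=\int_K\bar AD(\zeta v)\cdot D\varphi\\&\le\int_K\bar ADv\cdot D(\zeta\varphi)+C|E|^{1/q'}.\end{aligned}$$

*The second truncation.* Truncate $\varphi$ on $K_4(y)$ at a large level $S$, using $g_1=CM_K|D\varphi|$. Since $g_11_{\{g_1>S\}}\le g_1^2/S$, Lemma 3 gives
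$$\|\varphi-\varphi_S\|_{W^{1,s'}(K_4(y))}\le C/S,\qquad\|D(\zeta\varphi_S)\|_\infty\le CS.$$
Using (4.3) with $\psi=\zeta\varphi_S$, we obtain
$$N|E|\le C|E|^{1/q'}+C/S+CS(T\theta+T^{1-s}+\delta_0).$$
Choose $S$, then $T$, then $\delta_0$ and $\theta$, so that the last two terms total at most $N^{1-q}$ and $T^{-s}+\theta\le N^{-q}$. Then $|E|\le CN^{-q}$.

Up to a null set, $\{|Du|>N\}\cap\Omega_1(x)$ lies in $E\cup\{g>T\}\cup(\Omega_1(x)\setminus K)$. The last two sets have measure at most $C(T^{-s}+\theta)$. ∎

## 5. Proof of Theorem 1

We use the following standard facts about Muckenhoupt weights on doubling spaces [ST, Ch. I]. There are $\eta,\alpha>0$ and $s>1$, depending only on $d,p,H,\Lambda$, such that:

- on balls of radius at most $R_1$, both $\omega$ and $\omega'$ are doubling and satisfy a reverse Hölder inequality with exponent $1+\eta$;
- on these balls, $\omega(E)\le C(|E|/|\Omega_r|)^\alpha\omega(\Omega_r)$ for $E\subset\Omega_r$;
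- $M_s$ is bounded on $L^p_\omega$ and on $L^{p'}_{\omega'}$.

These local statements follow from the global ones. Enlarge a ball of radius $R=2R_1$ in $\overline\Omega$ by taking successive $2^{-k}R$-neighbourhoods, $k\ge1$. The union is a doubling space on which $\omega\in A_p$, with uniform constants.

Put $P=\max(p,p')(1+\eta)'>2$, and decrease $s$ so that $s<P'$.

### Part (i)

Fix $q>\max(p/\alpha,2P)$. Given $N$, take $\delta_0\le N^{-q}$ from Lemma 7, and put
$$U=|Du|,\qquad F=\delta_0^{-1}(Mf+\mathcal AU).$$
For $\lambda>0$, the set $O=\{M_sU>\lambda\}\cup\{F>\lambda\}$ is open in $\Omega$ and contains $\{U>\lambda\}$ up to a null set. For $x\in O$ put
$$r(x)=\min\{\operatorname{dist}(x,\Omega\setminus O),\,R_1/(10L_2)\}.$$
Vitali's lemma gives disjoint sets $\Omega_{r_i}(x_i)\subset O$, with $r_i=r(x_i)$ and $F(x_i)\le\lambda$, whose fivefold enlargements cover $O\cap\{F\le\lambda\}$.

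If $r_i<R_1/(10L_2)$, there is a point of $\Omega\setminus O$ within $2r_i$ of $x_i$. By doubling, Lemma 7 applies to $u/(C_0\lambda)$ on $\Omega_{5r_i}(x_i)$, for a fixed $C_0\ge1$. Hence
$$|\{U>C_0N\lambda\}\cap\Omega_{5r_i}(x_i)|\le CN^{-q}|\Omega_{5r_i}(x_i)|.$$
If $r_i=R_1/(10L_2)$, the same bound follows from $\mathcal AU(x_i)\le\delta_0\lambda$ and Chebyshev's inequality. Passing to $\omega$ and summing,
$$\omega\{U>C_0N\lambda\}\le CN^{-\alpha q}\,\omega\{M_sU>\lambda\}+C\,\omega\{F>\lambda\}. \tag{5.1}$$
This holds for every solution in $\mathcal W^s(\Omega)$. It also holds with $\omega=1$ and $\alpha=1$.

Integrating against $\lambda^{p-1}d\lambda$ gives
$$\|U\|_{L^p_\omega}^p\le CN^{p-\alpha q}\|U\|_{L^p_\omega}^p+CN^p\|F\|^p_{L^p_\omega}.$$
Take $N$ large and absorb the first term. ∎

### Part (ii)

Constants may now depend on $R_0$ and $\operatorname{diam}\Omega$, but exponents and $\theta_0$ do not. Multiply Lebesgue measure and $\omega$ by constants so that $|\Omega|=\omega(\Omega)=1$.

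Any two points of $\Omega$ are joined by a bounded number of steps of length $cR_0$. So balls of radius comparable to $R_0$ have measure comparable to $1$, and $\omega,\omega'$ are bounded in $L^{1+\eta}$. Consequently both $L^p_\omega$ and $L^{p'}_{\omega'}$ lie between $L^P$ and $L^{P'}$.

The same chains, Theorem 2 and (2.1) show that $C(M_sDu+\|Du\|_s)$ is a Hajłasz gradient of $u$ on all of $\Omega$. They also give, with $r_k=2^{-k}R_1$,
$$|u(x)-\langle u\rangle_\Omega|\le C\|Du\|_s+C\sum_{k\ge1}r_k\langle Du\rangle_{s,\Omega_{r_k}(x)}. \tag{5.2}$$
Thus the Poincaré inequality holds in each of $X$, $Y$, $W^{1,P}$, $W^{1,2}$ and $W^{1,P'}$. By Lemma 3, Lipschitz functions are dense in each of them.

For bounded $f$, the Lax–Milgram lemma gives a solution $u\in W^{1,2}$, and the function $F$ above is bounded. We show that $U\in L^P$. For $n\ge1$ put
$$\Psi(\lambda)=\lambda^2\min(\lambda,n)^{2P-2},\qquad Z_n=\sup_{\lambda>0}\Psi(\lambda)|\{U>\lambda\}|<\infty.$$
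Since $s<2$, a dyadic decomposition gives
$$|\{M_sU>\lambda\}|\le C\lambda^{-s}\int_{\{U>\lambda/2\}}U^s\le CZ_n/\Psi(\lambda),$$
with $C$ independent of $n$, $R_0$ and $\operatorname{diam}\Omega$. The unweighted form of (5.1) now gives
$$Z_n\le CN^{2P-q}Z_n+CN^{2P}\|F\|_\infty^{2P}.$$
For large $N$, this bounds $Z_n$ uniformly in $n$. So $U$ lies in weak $L^{2P}$, and hence in $L^P$.

Part (i) with exponent $P$ and weight $1$, together with the energy estimate, gives $\|Du\|_P\le C\|f\|_P$. The hypotheses also hold for $A^*$, so duality gives $\|Du\|_{P'}\le C\|f\|_{P'}$. Applying (i) again,
$$\|Du\|_{L^p_\omega}\le C\|f\|_{L^p_\omega}+C\|Du\|_1\le C\|f\|_{L^p_\omega}.$$
Existence for all $f\in L^p_\omega$ follows by density. By the Poincaré inequality in $Y$ and the Hahn–Banach theorem, every $\ell$ vanishing on constants has the form $\int f\cdot D\phi$ with $\|f\|_{L^p_\omega}\le C\|\ell\|$.

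For uniqueness, let $u\in X\subset W^{1,P'}$ solve the homogeneous problem. For bounded $f$, let $v\in W^{1,P}$ solve the adjoint problem. By density, each may be used as a test function for the other. Thus $\int f\cdot Du=\int ADu\cdot Dv=0$, and $u$ is constant. ∎

### Part (iii)

*A Sobolev inequality.* Doubling gives $\omega(\Omega_r(x))\ge cr^Q$, with $Q$ depending only on $d,p,H,\Lambda$. By boundedness of $M_s$, each average in (5.2) is at most
$$\min\{M_sDu(x),\ Cr_k^{-Q/p}\|Du\|_{L^p_\omega}\}.$$
Take a geometric mean with small weight on the second entry, so that the series converges. Doing the same in $Y$, we find a small $b=b(d,p,H,\Lambda)>0$ with
$$X\subset L^{p_1}_\omega,\quad\frac1{p_1}=\frac1p-2b,\qquad Y\subset L^{p_2}_{\omega'},\quad\frac1{p_2}=\frac1{p'}-b.$$

*The boundary term.* Set $1/p_0=1-\varepsilon$, $1/a=1/p+\varepsilon$ and $1/a_1=1/p-b$. Since $\omega^{1/p}(\omega')^{1/p'}=1$, Hölder's inequality gives
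$$\|hk\|_{p_0}\le\|h\|_{L^a_\omega}\|k\|_{L^{p_2}_{\omega'}}\big\|(\omega')^{b+\varepsilon(p-1)}\big\|_{1/(b-2\varepsilon)},$$
$$\|hk\|_{p_0}\le\|h\|_{L^{a_1}_\omega}\|k\|_{L^{p'}_{\omega'}}\|\omega^b\|_{1/(b-\varepsilon)}.$$
For small $\varepsilon$ the last factors are bounded, because $\omega,\omega'\in L^{1+\eta}$. Write $\mathcal B(u,\phi)=\int\gamma u\cdot\phi\,d\nu$. Applying (1.5) to $|u||\phi|$ gives, for Lipschitz $u$ and $\phi$,
$$|\mathcal B(u,\phi)|\le C\big(\|Du\|_{L^a_\omega}+\|u\|_{L^{a_1}_\omega}\big)\|\phi\|_Y.$$
Here $a<p$ and $a_1<p_1$. Also $\|h\|_{L^\tau_\omega}\le C\|h\|_1$ for $\tau=\eta/(1+\eta)$. Interpolation therefore gives, for every $\epsilon>0$,
$$|\mathcal B(u,\phi)|\le\big(\epsilon\|u\|_X+C_\epsilon\|u\|_{W^{1,1}}\big)\|\phi\|_Y. \tag{5.3}$$
So $\mathcal B$ extends by density. After decreasing $p_0$, the same holds in the unweighted spaces with exponents $P$, $2$ and $P'$.

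*Solvability.* For $0\le\lambda\le1$ define
$$\mathcal L_\lambda u(\phi)=\int_\Omega ADu\cdot D\phi+(1-\lambda)\langle u\rangle_\Omega\cdot\langle\phi\rangle_\Omega+\lambda\mathcal B(u,\phi).$$
By (ii), $\mathcal L_0$ is an isomorphism. Hence (5.3) gives
$$\|u\|_X\le C\|\mathcal L_\lambda u\|_{Y^*}+C\|u\|_{W^{1,1}}. \tag{5.4}$$
The quadratic form of $\mathcal B$ is nonnegative, so with $\bar u=\langle u\rangle_\Omega$,
$$c|\bar u|^2\le\mathcal B(\bar u,\bar u)\le2\mathcal B(u,u)+2\mathcal B(u-\bar u,u-\bar u)\le2\mathcal B(u,u)+C\|Du\|_2^2.$$
Thus $\mathcal L_\lambda$ is uniformly coercive on $W^{1,2}$.

When $X=W^{1,P}$, coercivity removes the last term of (5.4). By the method of continuity, $\mathcal L_\lambda$ and its formal adjoint are uniformly invertible on $W^{1,P}$. By duality, $\mathcal L_\lambda$ is uniformly invertible on $W^{1,P'}$. Since $X\subset W^{1,P'}$ and $W^{1,P}\subset Y$, this removes the last term of (5.4) for the original $X$. The method of continuity now shows that $\mathcal L_1:X\to Y^*$ is an isomorphism.

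*Verification of (1.5) in case (a).* Take $1<s<p_0$. For Lipschitz $\phi$, (5.2) also holds at boundary points. By doubling and (3.3),
$$\langle D\phi\rangle_{s,\Omega_r(x)}\lesssim r^{-d-\varepsilon}\int_{\Omega_r(x)}M_sD\phi.$$
If $\nu(B_r)\le Cr^{d-1}$, Fubini's theorem and (3.2) give
$$r\int\langle D\phi\rangle_{s,\Omega_r(x)}\,d\nu(x)\lesssim r^{-\varepsilon}\int_{\{\delta<r\}\cap\Omega}M_sD\phi\lesssim r^{\beta/p_0'-\varepsilon}\|D\phi\|_{p_0}.$$
Choose the exponent in (3.3) so that $\varepsilon<\beta/p_0'$, and sum over $r=r_k$. ∎

## 6. Proof of Proposition A

For convex $K$, (M1) holds with constant $2^d$ by dilation about $y$. Property (M2) follows from the $L^1$ Poincaré inequality on bounded convex sets, whose constant is at most half the diameter [AD].

### Model (I)

The Lipschitz estimate for the Neumann Laplacian in convex domains is due to Maz'ya [Ma]. We need constants independent of $K$, so we give a proof. After a linear change of variables, the symmetric part of $\bar A$ is the identity.

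Suppose first that $K$ is smooth. Then $v$ is harmonic and smooth up to $\partial K\cap B_\rho$, and $w=|Dv|^2$ is subharmonic. We claim that $\partial_nw\le0$.

If $\bar A=I$, tangential differentiation of $\partial_nv=0$ gives $\partial_nw=-2\,\mathrm{II}(Dv,Dv)$, where $\mathrm{II}\ge0$ is the second fundamental form.

If $d=2$, the boundary condition is $\partial_nv+k\partial_\tau v=0$ for a constant $k$. So $Dv$ makes a constant angle, modulo $\pi$, with the positively oriented tangent $\tau$. Where the holomorphic function $g=v_{x_1}-iv_{x_2}$ is nonzero, the Cauchy–Riemann equations give
$$\partial_n\log|g|=\partial_\tau\arg g=-\text{curvature}\le0.$$
Where $g=0$ we have $\partial_nw=0$. This proves the claim.

Thus $\int_KDw\cdot D\phi\le0$ for all nonnegative test functions supported in $B_\rho$. Properties (M1) and (M2) imply a scale-invariant Sobolev inequality with dimensional constants [HK, Theorem 5.1]. Moser's iteration gives $\sup_{K_{\rho/2}}w\le C\langle w\rangle_{K_\rho}$.

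For general $K$, take smooth convex sets $K^j\supset K_{2\rho}$ with $|K^j\setminus K_{2\rho}|\to0$. Extend $v$ to $\tilde v\in W^{1,2}(B_\rho)$. By Lax–Milgram, there is a solution $\tilde v+w_j$ in $K^j_\rho$, with $Dw_j$ in the closure of the gradients of test functions supported in $B_\rho$. Since $v$ is a solution in $K_\rho$, testing with $w_j$ gives
$$\|Dw_j\|_{L^2(K^j_\rho)}\le C\|D\tilde v\|_{L^2(K^j_\rho\setminus K)}\to0.$$
The estimate passes to the limit.

### Model (II)

We use the normal flux, as in [DK]. Let $\rho=1$ and $E=\langle Dv\rangle_{2,K_1}$. Put $J=I\cap(y_d-\frac14,y_d+\frac14)$ and $Q=B'_{1/4}(y')\times J$, so that $K_{1/4}\subset Q\subset K_{1/2}$.

Tangential difference quotients and Caccioppoli's inequality give $\langle D(D')^kv\rangle_{2,Q}\le C_kE$ for all $k$. Let $F_i$ be the columns of $\bar ADv$, and let $W=(D'v,F_d)$. Since $\partial_dF_d=-\sum_{i<d}\partial_iF_i$,
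$$\langle(D')^kW\rangle_{2,Q}+\langle(D')^k\partial_dW\rangle_{2,Q}\le C_kE.$$
Combine $\sup_J|h|\le\langle|h|\rangle_J+|J|\langle|h'|\rangle_J$ with Sobolev embedding in $x'$. This gives $|W|\le CE$ on $Q$, uniformly in $|J|$. Ellipticity gives $|Dv|\le C|W|$.

### Model (III)

Let $y=(y',t_0)$, $h_0=h(t_0)$ and $\varepsilon_0\le10^{-3}$. After division of lengths by $h_0$, the part of $K$ with $|t-t_0|<100h_0$ is uniformly $C^2$-diffeomorphic to a cylinder over $\Sigma$. So for $\rho\le10h_0$ all three properties are classical, with (M3) given by the Schauder estimate.

Let $\rho>10h_0$. Put $S_t=h(t)\Sigma$, with $S_t=\emptyset$ for $t\le0$, and $K(\rho)=K\cap\{|t-t_0|<\rho\}$. Then
$$K(\rho/2)\subset K_\rho(y)\subset K(\rho),$$
and all three sets have measure comparable to $\rho\,h(t_0+\rho)^{d-1}$. This gives (M1).

Let $\bar v(t)$ be the mean of $v$ over $S_t$, so that $|\bar v'|\le C\langle|Dv|\rangle_{S_t}$. Since $|S_t|$ is nondecreasing,
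$$\int_{t_0-\rho}^{t_0+\rho}|\bar v(t)-\bar v(t_0+\rho)|\,|S_t|\,dt\le C\rho\int_{K(\rho)}|Dv|.$$
Together with the Poincaré inequality on each $S_t$, this gives (M2).

For (M3) we use a Saint-Venant argument. Put $E=\langle Dv\rangle_{2,K_\rho}$. Testing with functions of $t$ shows that the flux $\Phi=\int_{S_t}(\bar ADv)e_d$ is constant for a.e. $|t-t_0|<\rho/2$. If $t_0<\rho/2$, it is zero. Otherwise $h(t)$ is comparable to $h(t_0+\rho)$ for $|t-t_0|<\rho/4$. In both cases
$$|\Phi|\le CE|S_t|\qquad(|t-t_0|<\rho/4).$$

Let $\zeta(t)$ be Lipschitz and compactly supported in $\{t>0:|t-t_0|<\rho/4\}$. Test with $\zeta^2(v-\bar v)$. The term containing $\bar v'$ equals $\int\zeta^2\Phi\cdot\bar v'\,dt$, which is bounded by $CE\int_K\zeta^2|Dv|$. The $L^2$ Poincaré inequality on $S_t$ and Young's inequality give
$$\int_K\zeta^2|Dv|^2\le CE^2\int_K\zeta^2+C_2\int_K(h\zeta')^2|Dv|^2,\qquad C_2=C_2(\kappa,\Sigma). \tag{6.1}$$
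Fix $a=(4C_2)^{-1/2}$ and $\varepsilon_0=\min(10^{-3},a/d)$.

Let $t_1>0$ with $|t_1-t_0|<\rho/10$, so that $h_1=h(t_1)\le\rho/5$. The variable $\xi=\int_{t_1}^td\tau/h(\tau)$ maps $(0,\infty)$ onto $\mathbb R$, and
$$h\le h_1e^{\varepsilon_0|\xi|},\qquad|t-t_1|\le h_1(e^{\varepsilon_0|\xi|}-1)/\varepsilon_0.$$
Define $\xi_1$ by $h_1(e^{\varepsilon_0\xi_1}-1)/\varepsilon_0=\rho/10$. Then $\xi_1\ge1/4$ and $e^{-2a\xi_1}\le C(h_1/\rho)^d$.

Take $\zeta=(e^{-a|\xi|}-e^{-a\xi_1})_+$. On its support, $(h\zeta')^2\le2a^2(\zeta^2+e^{-2a\xi_1})$. Also
$$\int_K\zeta^2\le C\int e^{-2a|\xi|}h^d\,d\xi\le Ch_1^d.$$
Absorbing in (6.1), we obtain
$$\int_K\zeta^2|Dv|^2\le CE^2h_1^d+C(h_1/\rho)^d\int_{K_\rho}|Dv|^2\le CE^2h_1^d.$$
Since $\zeta\ge c$ for $|t-t_1|\le h_1/10$, the small-scale estimate gives $|Dv|\le CE$ on $S_{t_1}$. Hence $|Dv|\le CE$ on $K_{\rho/10}(y)$.

Each of the three classes is closed under taking adjoints, so the proof is complete. ∎

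## References

- [AC] P. Auscher, T. Coulhon, *Riesz transform on manifolds and Poincaré inequalities*, Ann. Sc. Norm. Super. Pisa (5) 4 (2005).
- [AD] G. Acosta, R. Durán, *An optimal Poincaré inequality in $L^1$ for convex domains*, Proc. AMS 132 (2004).
- [BW] S.-S. Byun, L. Wang, *The conormal derivative problem for elliptic equations with BMO coefficients on Reifenberg flat domains*, Proc. London Math. Soc. 90 (2005).
- [CP] L. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998).
- [DK] H. Dong, D. Kim, *The conormal derivative problem for higher order elliptic systems with irregular coefficients*, arXiv:1203.1499.
- [DL] H. Dong, Z. Li, *The conormal and Robin boundary value problems in nonsmooth domains satisfying a measure condition*, arXiv:2007.12059.
- [DSV] L. Diening, B. Stroffolini, A. Verde, *The $\varphi$-harmonic approximation and the regularity of $\varphi$-harmonic maps*, J. Differential Equations 253 (2012).
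- [DYY] H. Dong, D. Yang, S. Yang, *Global BMO-Sobolev estimates for second-order linear elliptic equations on Lipschitz domains*, arXiv:2409.19498.
- [E] S. Eriksson-Bique, *Classifying Poincaré inequalities and the local geometry of RNP-differentiability spaces*, arXiv:1607.07428.
- [GS] J. Geng, Z. Shen, *The Neumann problem and Helmholtz decomposition in convex domains*, arXiv:1001.0778.
- [HK] P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. AMS 145 (2000).
- [JLZ] R. Jiang, H. Li, H. Zhang, *Heat kernel bounds on metric measure spaces and some applications*, arXiv:1407.5289.
- [KMR] V. Kozlov, V. Maz'ya, J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities*, AMS, 1997.
- [Ma] V. Maz'ya, *Boundedness of the gradient of a solution to the Neumann–Laplace problem in a convex domain*, C. R. Math. 347 (2009).
- [S] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).
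- [ST] J.-O. Strömberg, A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.
- [YCYY] S. Yang, D.-C. Chang, D. Yang, W. Yuan, *Weighted gradient estimates for elliptic problems with Neumann boundary conditions in Lipschitz and (semi-)convex domains*, J. Differential Equations 268 (2020).
- [YYY] S. Yang, D. Yang, W. Yuan, *Weighted global regularity estimates for elliptic problems with Robin boundary conditions in Lipschitz domains*, arXiv:2003.07609.
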